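# Random Cells: A Short Proof That Bluebell Is Sound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bluebell, due to Bao, D'Osualdo and Farzan, is a program logic that governs independence, conditioning and relational lifting with 32 primitive rules. We give a short proof that all of them are sound. A resource is interpreted as a probability distribution over deterministic *cells*, so no σ-algebras are needed. Most rules become identities between mixtures, and the weakest precondition becomes precomposition with a linear map. Some change of model is unavoidable, because four of the rules are false in the original one. We give the counterexamples, and we reprove every other primitive rule in the original model from a single reweighting formula.

## 1 Introduction

Proofs about probabilistic programs rely on three tools: independence, conditioning and coupling. Bluebell [1] offers all three in one separation logic. Separating conjunction expresses independence, a *joint conditioning* modality expresses mixtures, and couplings are encoded with that modality.

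The central technical claim of [1] is that its primitive rules hold in a model $\mathcal M$ made of probability spaces and permissions. The proof develops seven measure-theoretic lemmas, invokes the extension theorem for semi-algebras, and then treats the rules one by one.

Read literally, that claim cannot be proved, since four rules fail in $\mathcal M$. The logic is nevertheless sound, and the failures disappear in a more elementary model $\mathcal N$.

**Theorem 1 (Soundness).** *Consider the 32 primitive rules of Bluebell, listed in Appendix A.*

- **(a)** *All of them hold in $\mathcal N$, and C-WP-SWAP holds there without its ownership hypothesis. The model is adequate: if $P\vdash \mathrm{wp}\,\mathbf t\,\{Q\}$ and a tuple of input distributions satisfies $P$, then the tuple of output distributions satisfies $Q$.*
- **(b)** *All of them hold in $\mathcal M$, except SURE-AND-STAR, SURE-STR-CONVEX, WP-CONJ and the right-to-left half of WP-NEST.*
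- **(c)** *These four exceptions are false in $\mathcal M$.*

Part (a) is the soundness of the unchanged proof system, for arbitrary semantic assertions, any finite number of programs, and distributions with infinite support. Part (b) is everything that is true of the original statement. The proof is short for three reasons:

- Thirteen rules follow from two properties of mixtures, so we prove them once for both models.
- In $\mathcal N$, every distribution assertion has a least resource, and its laws are equations between such resources.
- In $\mathcal N$, a program acts on resources by a linear map. One locality lemma and linearity give the structural WP rules.

Anything derived from the primitive rules inherits soundness in $\mathcal N$. We do not re-examine the individual derivations and case studies of [1]. The counterexamples are in Section 5, and the remaining proofs are in Appendices B and C. No lemma of [1] is used.

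## 2 A Tour of the Proof

### 2.1 Resources as Random Facts

Ignore permissions for a moment. Let a *fact* be a set of stores, and let a resource be a random fact. To compose two resources, draw a fact from each independently and intersect them.

The least resource saying that $x$ has law $\mu$ draws $v$ from $\mu$ and returns the fact $x=v$. Composing it with the analogous resource for $y$ and $\nu$ returns the fact $(x,y)=(v,w)$ with probability $\mu(v)\nu(w)$. This computation proves PROD-SPLIT. Conditioning is a mixture of resources, and composition is bilinear, which proves C-FRAME.

> Independence is multiplication and conditioning is averaging. The laws connecting them are laws of sums and products.

### 2.2 Facts Under Interference

A fact must survive the writes of other parties. Take the fact "$x=0$ or $y=0$". Next to a party that may overwrite $y$, it can be trusted only if $x=0$. Next to a party that may overwrite $x$, it can be trusted only if $y=0$.

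The model $\mathcal M$ makes the owner of this fact reserve one of the two variables in advance, and this is why SURE-STR-CONVEX fails there. A *cell* postpones the choice. It records what it guarantees for each permission that its environment might hold.

## 3 Preliminaries: Programs and Resource Algebras

**Distributions.** $\mathbb D(A)$ is the set of countably supported probability distributions on $A$, and $\delta_v$ is a point mass. We abbreviate $\sum_{v\in\operatorname{supp}\mu}\mu(v)\,a_v$ to $\sum_{v\sim\mu}a_v$. Families indexed in this way need only be given on the support.

**Programs.** $\mathrm{Var}$ is finite, and $\mathrm{Store}=\mathbb Z^{\mathrm{Var}}$. Terms are

$$t::=\mathtt{skip}\mid x:=e\mid x:\sim d(\vec e)\mid t;t'\mid \mathtt{if}\ e\ \mathtt{then}\ t\ \mathtt{else}\ t'\mid\mathtt{repeat}\ e\ t .$$

Nonzero values count as true. A loop evaluates $e$ once, to $n$, and runs its body $\max(n,0)$ times. The usual semantics $[\![t]\!]:\mathbb D(\mathrm{Store})\to\mathbb D(\mathrm{Store})$ preserves mixtures. An evaluation context $\mathcal E[\cdot]$ has its hole in the right-hand side of an assignment, a sampling parameter, a guard, or a loop count.

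Fix a finite index set $I$. A *hyper-term* $\mathbf t$ assigns terms to some of the indices and acts on $I$-tuples componentwise, leaving the other indices alone. As in [4], $\mathbf t_1+\mathbf t_2$ is the union of two hyper-terms that agree wherever both are defined. It is written $\mathbf t_1\cdot\mathbf t_2$ when their domains are disjoint.

**Permissions.** A permission is a map $p:\mathrm{Var}\to\mathbb Q_{\ge0}$. Permissions are added and compared pointwise. We write $0$ and $1$ for the constant maps, and $[x{:}\,\alpha]$ for the map that is $\alpha$ at $x$ and zero elsewhere.

**Resource algebras.** An RA is a preordered commutative monoid with a monotone product and a downward-closed set of *valid* elements containing the unit. In our RAs the unit is least, so $a\preceq a\cdot b$. A *model* is the $I$-th power of an RA.

Bluebell's entailment ignores invalid resources. We therefore take an *assertion* to be a set of valid resources that is upward closed among valid resources, and $\vdash$ to be inclusion. Conjunction, disjunction and quantifiers are intersections and unions, and $\ulcorner\varphi\urcorner$ is True or False according to $\varphi$. For valid $a$,

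$$a\in P*Q\iff b\cdot c\preceq a\ \text{ for some }b\in P,\ c\in Q,\qquad a\in\mathrm{Own}(b)\iff b\preceq a .$$

These definitions validate the ordinary laws of separation logic in every RA [5].

The set $\mathrm{idx}(P)$ consists of the indices at which changing one valid component to another can affect membership in $P$. For a family $K$, put $\mathrm{idx}(K)=\bigcup_v\mathrm{idx}(K(v))$.

## 4 The Two Models

### 4.1 Joint Conditioning

**Definition 2 (Convex RA).** An RA is *convex* if its valid elements are divided into *shapes*, each being a set of probability measures on one space closed under countable mixtures, and the following hold. Mixtures are formed only within a shape.

- **(R)** If $\sum_{v\sim\mu}a_v\preceq b$ and $b$ is valid, then $b=\sum_{v\sim\mu}b_v$ for some $b_v\succeq a_v$.
- **(D)** If $c\cdot\sum_{v\sim\mu}a_v$ is valid, then it equals $\sum_{v\sim\mu}c\cdot a_v$.

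Both properties pass to tuples. The assertion $\mathbf C_\mu v.K(v)$ holds of a valid $a$ when $\sum_{v\sim\mu}a_v\preceq a$ for some $a_v\in K(v)$. By (R),

$$a\in\mathbf C_\mu v.K(v)\iff a=\sum_{v\sim\mu}a_v\ \text{ for some }a_v\in K(v).\tag{1}$$

### 4.2 A Model of Random Cells

For a permission $q$, let $W(q)=\{x: q(x)\ge1\}$. A set of stores is *$q$-stable* if it is closed under changing the variables in $W(q)$. Let $\Box_qS$ be the largest $q$-stable subset of $S$.

**Definition 3 (Cells).** A *cell* $r=(p_r,k_r)$ consists of a permission and an antitone map $k_r$ from permissions to sets of stores. Each $k_r(q)$ must be $q$-stable, and must be empty unless $p_r+q\le1$. Put $|r|=k_r(0)$, and call $r$ valid if $|r|\neq\emptyset$. Order and product are

$$r\preceq u\iff p_r\le p_u\ \text{ and }\ k_u(q)\subseteq k_r(q)\text{ for all }q,$$
$$r\cdot u=\bigl(p_r+p_u,\ \ q\mapsto k_r(q+p_u)\cap k_u(q+p_r)\bigr).$$

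Read $k_r(q)$ as the guarantee of $r$ when the environment holds $q$. The basic cell $\langle S,p\rangle$ has permission $p$, and its guarantee is $\Box_qS$ when $p+q\le1$ and $\emptyset$ otherwise. The unit is $\langle\mathrm{Store},0\rangle$. Lemma 8 will show

$$\langle S,p\rangle\preceq r\iff p\le p_r\text{ and }|r|\subseteq S,\qquad\quad\langle S,0\rangle\cdot\langle S',0\rangle=\langle S\cap S',0\rangle.\tag{2}$$

**Definition 4 (The model $\mathcal N$).** A resource at one index is a countably supported distribution over cells. It is valid if every cell in its support is valid. The product $a\cdot b$ is the law of $r\cdot u$ for independent $r\sim a$ and $u\sim b$. We put $a\preceq b$ if some coupling of $a$ and $b$ is supported on pairs $r\preceq u$. There is only one shape.

A distribution $m$ over stores is represented by $\hat m$, the law of $\langle\{s\},1\rangle$ for $s\sim m$.

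### 4.3 Hyper-Assertions

Let $\epsilon^i_S$ be the tuple with $\delta_{\langle S,0\rangle}$ at index $i$ and the unit elsewhere. For a function $E$ on stores, define

$$E\langle i\rangle\sim\mu\ :=\ \mathrm{Own}\Bigl(\sum_{v\sim\mu}\epsilon^i_{\{E=v\}}\Bigr).$$

By (2), this holds of a valid $a$ exactly when $E$ is constant on $|r|$ for each cell $r$ in the support of $a(i)$, and that constant has law $\mu$.

For a tuple $\mathbf p$ of permissions, $(\mathbf p)$ says that every cell in the support at each index $i$ has permission at least $\mathbf p(i)$.

The side condition $\mathrm{pabs}(P,X)$ of SURE-AND-STAR says that $P$ survives dividing the permission on any $x\langle i\rangle\in X$ by any integer $n\ge1$. In $\mathcal N$ the division is applied to each cell at index $i$. With $h=[x{:}\,(1-1/n)\,p_r(x)]$, it replaces $r$ by

$$r-h:=\bigl(p_r-h,\ \ q\mapsto k_r(\max(q-h,0))\bigr).$$

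We have $|r-h|=|r|$ and $(r-h)\cdot\langle\mathrm{Store},h\rangle=r$. So fractional permissions split and recombine, and distribution assertions satisfy the side condition, as they do in [1].

The other assertions are abbreviations, the same in both models:

- $\lceil E\langle i\rangle\rceil$ is $E\langle i\rangle\sim\delta_{\mathrm{true}}$. We identify a predicate $E$ with the set of stores satisfying it.
- $\mathrm{own}(x\langle i\rangle)$ is $\exists\mu.\,x\langle i\rangle\sim\mu$, and $\mathrm{ownall}$ is its conjunction over all $x$ and $i$.
- $(x\langle i\rangle{:}\,\alpha)$ is $(\mathbf p)$ for the tuple with $[x{:}\,\alpha]$ at $i$ and $0$ elsewhere. $P@\mathbf p$ is $P\wedge(\mathbf p)$.
- For $X\subseteq\mathrm{Var}\times I$ and $R\subseteq\mathbb Z^X$, the relational lifting $\lfloor R\rfloor$ is $\exists\mu.\ \ulcorner\mu(R)=1\urcorner*\mathbf C_\mu v.\bigwedge_{x\langle i\rangle\in X}\lceil x\langle i\rangle=v(x\langle i\rangle)\rceil$.

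### 4.4 Weakest Precondition

Let $r$ be a valid cell with $p_r(x)=1$, and let $f(s)=s[x\mapsto e(s)]$. Say that a cell $u$ *covers* $r$, for the assignment $x:=e$, if $p_u\le p_r$ and $f(k_r(q))\subseteq k_u(q)$ for all $q$. One cover is $\langle\mathrm{Store},p_r\rangle$. Intersecting the guarantees of all covers and keeping the permission $p_r$ gives the $\preceq$-greatest cover, which we call $r[x:=e]$. It is valid, since its guarantee at $0$ contains $f(|r|)$.

**Definition 5 (Weakest precondition in $\mathcal N$).** Define a partial map $T_t$ on valid cells by recursion on $t$. Extend it to valid resources by $T_t(a)=\sum_{r\sim a}T_t(r)$, which is defined when every summand is.

- $T_{\mathtt{skip}}(r)=\delta_r$, and $T_{t;t'}(r)=T_{t'}(T_t(r))$.
- $T_{x:=e}(r)=\delta_{r[x:=e]}$, provided $p_r(x)=1$.
- $T_{x:\sim d(\vec e)}(r)=\sum_{w\sim d(\vec v)}\delta_{r[x:=w]}$, provided $p_r(x)=1$ and $\vec e$ has constant value $\vec v$ on $|r|$.
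- A conditional requires its guard to be constant on $|r|$, and applies the map of the selected branch.
- A loop requires its count to be a constant $n$ on $|r|$, and applies the map of its body $\max(n,0)$ times.

Hyper-terms act componentwise. Put $\mathrm{wp}\,\mathbf t\,\{Q\}=\{a: T_{\mathbf t}(a)\text{ is defined and lies in }Q\}$.

### 4.5 The Original Model

In $\mathcal M$ [1], a resource at one index is a triple $(\mathcal F,m,p)$. Here $m$ is a probability measure on a σ-algebra $\mathcal F$ over $\mathrm{Store}$, and the events of $\mathcal F$ depend only on variables with $p(x)>0$. The triple is valid if $p\le1$, and its shape is $(\mathcal F,p)$.

The order extends the probability space and increases the permission. The product adds permissions and forms the independent product of the spaces [3]. This is the measure on $\mathcal F_1\vee\mathcal F_2$ that gives $A_1\cap A_2$ the mass $m_1(A_1)m_2(A_2)$. If no such measure exists, the space is replaced by an invalid, absorbing top element.

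With these shapes, Section 4.1 gives the modality of [1]. The other definitions are as follows.

- $E\langle i\rangle\sim\mu$ holds if each set $\{E=v\}$ lies between two events of $a(i)$, both of mass $\mu(v)$.
- $(\mathbf p)$ and $\mathrm{pabs}$ refer to the permission component.
- A distribution $m$ over stores is represented by $\hat m=(2^{\mathrm{Store}},m,1)$.
- $a\in\mathrm{wp}\,\mathbf t\,\{Q\}$ if, for every tuple $m$ and every *frame* $c$ with $a\cdot c\preceq\hat m$, some $b\in Q$ satisfies $b\cdot c\preceq\widehat{[\![\mathbf t]\!]m}$.

## 5 Case Studies: Four Rules That Fail in the Original Model

This section proves Theorem 1(c), and the rest of the proof does not depend on it. Take $\mathrm{Var}=\{w,x,y,z\}$, and let $s_0$ be the all-zero store. The first three examples use a single index.

### 5.1 SURE-AND-STAR

Let $B=\{x=0\wedge y=0\}$ and $a=(\sigma(B),\delta_{s_0},1)$. Then $a$ satisfies $\lceil x=0\rceil\wedge(y{:}\,1)$. The side condition holds, because $(y{:}\,1)$ ignores the permission on $x$.

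Suppose $a$ satisfied $\lceil x=0\rceil*(y{:}\,1)$. The first factor would have no permission on $y$. Its σ-algebra would be contained in $\sigma(B)$ and would not depend on $y$, so it would be trivial. A trivial space does not satisfy $\lceil x=0\rceil$.

### 5.2 SURE-STR-CONVEX

Let $E$ be $x=0\vee y=0$, and let $K(0)=(x{:}\,1)$ and $K(1)=(y{:}\,1)$. The resource $a=\widehat{\delta_{s_0}}$ satisfies $K(0)*\lceil E\rceil$, using the event $\{y=0\}$. It satisfies $K(1)*\lceil E\rceil$, using $\{x=0\}$. Hence it satisfies $\mathbf C_{\mathrm{Ber}(1/2)}v.(K(v)*\lceil E\rceil)$.

The branches of a mixture share their permission, so $\mathbf C_{\mathrm{Ber}(1/2)}v.K(v)$ needs full permission on both $x$ and $y$. A separate factor can then mention neither variable. Its only event contained in $E$ is $\emptyset$, so it cannot satisfy $\lceil E\rceil$.

### 5.3 WP-CONJ

We use the following observation. Suppose the output preserves a frame that has no permission on $x$. Then $\mathrm{own}(x)$ can be established against that frame exactly when $x$ is independent of it. For the "if" direction, take $\sigma(x)$ with permission $[x{:}\,1]$. For the converse, $\mathrm{own}(x)$ makes each $\{x=v\}$ almost surely equal to an owned event.

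Let $a_1$ be the trivial space with permission $[x{:}\,1,z{:}\,1]$, and let

$$t=\bigl(x:\sim\mathrm{Ber}(1/2);\ z:=x\ \mathrm{xor}\ y\bigr).$$

Frames of $a_1$ mention only $w$ and $y$. After $t$, each of $x$ and $z$ is a fair coin independent of $(w,y)$. So $a_1$ satisfies both $\mathrm{wp}\,t\,\{\mathrm{own}(x)\}$ and $\mathrm{wp}\,t\,\{\mathrm{own}(z)\}$.

Now let $m_1$ make $y$ a fair coin and the other variables zero, and take the frame $c_1=(\sigma(y),m_1,[y{:}\,1])$. After $t$ we have $y=x\ \mathrm{xor}\ z$ almost surely. A resource owning both $x$ and $z$ is therefore not independent of $c_1$. Thus $a_1\notin\mathrm{wp}\,t\,\{\mathrm{own}(x)\wedge\mathrm{own}(z)\}$. This refutes the instance $\mathbf t_1=\mathbf t_2$ of the rule, whose side conditions hold trivially.

### 5.4 WP-NEST, from Right to Left

At index 1 keep $a_1,t,m_1,c_1$. At index 2, let $A=\{w,y\in\{0,1\}\}$. Let $a_2$ give the events $A\cap\{w=0\}$ and $A\cap\{w=1\}$ the masses $2/3$ and $1/3$, on the σ-algebra they generate. Its permission is $[w{:}\,\frac12,y{:}\,\frac12,x{:}\,1,z{:}\,1]$. Write $y'=w\ \mathrm{xor}\ y$, and put

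$$t'=\bigl(x:\sim\mathrm{Ber}(1/3);\ z:\sim\mathrm{Ber}(1/3);\ \mathtt{if}\ y\ \mathtt{then}\ x:=w;\ \mathtt{if}\ y'\ \mathtt{then}\ z:=w\bigr),$$
$$Q=\bigl(\mathrm{own}(x\langle1\rangle)\wedge\mathrm{own}(x\langle2\rangle)\bigr)\vee\bigl(\mathrm{own}(z\langle1\rangle)\wedge\mathrm{own}(z\langle2\rangle)\bigr).$$

The omitted branches of $t'$ are $\mathtt{skip}$.

**The joint WP holds of $(a_1,a_2)$.** At index 1 we can establish ownership of either variable, so consider index 2. A frame there mentions only $(w,y)$ and is independent of $w$.

If all its events have probability 0 or 1, either disjunct will do. Otherwise, an event of intermediate probability contains exactly one value of $y\in\{0,1\}$ for each value of $w\in\{0,1\}$. It is thus almost surely a level set of $y$ or of $y'$, and all four points have positive mass. The two kinds cannot both occur, since their intersection is a single point, which is not independent of $w$.

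Up to null sets, then, the frame is $\sigma(y)$ with $y$ independent of $w$, or $\sigma(y')$ with $y'$ independent of $w$. In the first case $x$ is independent of the frame after $t'$. In the second case $z$ is.

**The nested WP fails.** Let $m_2$ extend $a_2$, with $x=z=0$ and with $y$ fair and independent of $w$. Then $y'$ is also fair and independent of $w$. Let $c_2$ and $c_2'$ be the frames $\sigma(y)$ and $\sigma(y')$, each with permission $[w{:}\,\frac12,y{:}\,\frac12]$. After $t'$,

$$\Pr(x=1\mid y'=0)=\Pr(z=1\mid y=0)=\tfrac59,\qquad\Pr(x=1\mid y'=1)=\Pr(z=1\mid y=1)=\tfrac19 .$$

So $c_2'$ rules out $\mathrm{own}(x\langle2\rangle)$, and $c_2$ rules out $\mathrm{own}(z\langle2\rangle)$.

Run $[1{:}\,t]$ on $(m_1,m_2)$ with frame $(c_1,c_2)$, and let $b$ be any resource compatible with this frame in the output. We show that $b\notin\mathrm{wp}\,[2{:}\,t']\,\{Q\}$.

An event of $b(2)$ has the same probability given $y=0$ as given $y=1$. The four subsets of values of $w$ have distinct masses, so the event is almost surely an event about $w$. Hence both $c_2$ and $c_2'$ are frames of $b(2)$ under $m_2$.

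Events of $b(1)$ do not mention $y$ and are independent of $x\ \mathrm{xor}\ z$. On the four equally likely points with $w=0$ and $x,z\in\{0,1\}$, each is trivial or a level set of $x$ or of $z$. Again the two kinds cannot both occur.

Suppose they are all events about $x$. Take a new input at index 1 with $w=0$, with $x,y$ independent fair coins, and with $z=y$. It extends $b(1)\cdot c_1$, and $c_1$ now rules out $\mathrm{own}(z\langle1\rangle)$. So $Q$ cannot be established against $(c_1,c_2')$. If they are all events about $z$, exchange $x$ and $z$ and use $(c_1,c_2)$. ∎

## 6 Related Work

**Bluebell and its foundations.** The logic, the modality, the encoding of liftings and the model $\mathcal M$ are from [1]. Separation as independence originates in PSL [2], the independent product in Lilac [3], and hyper-terms with their nesting and conjunction rules in LHC [4]. The combinatorics of the easy rules is much the same here as in [1]. We know of no earlier report of the four failures. A Lean development of Bluebell exists [16], which we have not examined.

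**Amaryllis and outcome logics.** The closest recent work is Amaryllis [6]. It interprets resources separately in each random outcome, and it validates the swap of conditioning and WP without an ownership hypothesis. It is a different logic, mechanized in Rocq, and it assumes finite supports.

Its authors describe the pairwise lifting of an RA to distributions as the construction behind PSL and pcOL [7], and they set it aside because of dynamic allocation. That lifting is the one in Definition 4, and we claim no novelty for it. What we add is the algebra of cells and its transformer, which make the lifting satisfy all of Bluebell's rules.

Pulling an assertion with a least model out of a mixture, as we do for SURE-STR-CONVEX, is the role of *precision* in pcOL and Violet [7, 8]. Li, Doenges and Azevedo de Amorim [9] simplify the foundations of probabilistic separation logic categorically, obtaining a new logic.

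**Other techniques.** Intersecting independent random sets is Dempster's rule of combination [10], here restricted to the case without conflict. Stability under interference comes from rely-guarantee reasoning and Views [11, 12]. Indexing a guarantee by the environment's share resembles subjective separation logic [13]. Lemma 10 is a locality property in the sense of [14]. The greatest cover is a best abstract transformer [17], and permissions on variables follow [15].

## 7 Conclusions and Future Work

Bluebell's primitive rules are sound as they stand, and proving this requires only countable sums. Four of them need a model other than the one originally proposed. The new model also answers the question raised in [1] of whether C-WP-SWAP can hold without owning the whole store. We have not treated continuous distributions or unbounded loops, and the proofs have not been mechanized.

## A The Rules of Bluebell

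Expressions and terms within a rule are at one index $i$, which we omit. Bold letters denote hyper-terms. An expression $E$ depends only on the variables in $\mathrm{pvar}(E)$.

**Distribution ownership.**

- AND-TO-STAR: $P\wedge Q\vdash P*Q$, if $\mathrm{idx}(P)\cap\mathrm{idx}(Q)=\emptyset$.
- DIST-INJ: $E\sim\mu\wedge E\sim\mu'\vdash\ulcorner\mu=\mu'\urcorner$.
- SURE-MERGE: $\lceil E_1\rceil*\lceil E_2\rceil\dashv\vdash\lceil E_1\wedge E_2\rceil$.
- SURE-AND-STAR: $\lceil E\rceil\wedge P\vdash\lceil E\rceil*P$, if $\mathrm{pabs}(P,\mathrm{pvar}(E))$.
- PROD-SPLIT: $(E_1,E_2)\sim\mu_1\otimes\mu_2\vdash E_1\sim\mu_1*E_2\sim\mu_2$.

**Joint conditioning.**

- C-TRUE: $\vdash\mathbf C_\mu v.\mathrm{True}$.
- C-FALSE: $\mathbf C_\mu v.\mathrm{False}\vdash\mathrm{False}$.
- C-CONS: $\mathbf C_\mu v.K_1(v)\vdash\mathbf C_\mu v.K_2(v)$, if $K_1(v)\vdash K_2(v)$ for all $v$.
- C-FRAME: $P*\mathbf C_\mu v.K(v)\vdash\mathbf C_\mu v.(P*K(v))$.
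- C-UNIT-L: $\mathbf C_{\delta_{v_0}}v.K(v)\dashv\vdash K(v_0)$.
- C-UNIT-R: $E\sim\mu\dashv\vdash\mathbf C_\mu v.\lceil E=v\rceil$.
- C-ASSOC: $\mathbf C_\mu v.\mathbf C_{\kappa(v)}w.K(v,w)\vdash\mathbf C_{\mu_0}(v,w).K(v,w)$, where $\mu_0(v,w)=\mu(v)\kappa(v)(w)$.
- C-UNASSOC: $\mathbf C_\nu w.K(w)\vdash\mathbf C_\mu v.\mathbf C_{\kappa(v)}w.K(w)$, where $\nu=\sum_{v\sim\mu}\kappa(v)$.
- C-AND: $(\mathbf C_\mu v.K_1(v))\wedge(\mathbf C_\mu v.K_2(v))\vdash\mathbf C_\mu v.(K_1(v)\wedge K_2(v))$, if $\mathrm{idx}(K_1)\cap\mathrm{idx}(K_2)=\emptyset$.
- C-SKOLEM: $\mathbf C_\mu v.\exists\xi.Q(v,\xi)\vdash\exists f.\mathbf C_\mu v.Q(v,f(v))$.
- C-TRANSF: $\mathbf C_\mu v.K(v)\vdash\mathbf C_{\mu'}w.K(f(w))$, if $f:\operatorname{supp}\mu'\to\operatorname{supp}\mu$ is a bijection with $\mu'(w)=\mu(f(w))$.
- SURE-STR-CONVEX: $\mathbf C_\mu v.(K(v)*\lceil E\rceil)\vdash\lceil E\rceil*\mathbf C_\mu v.K(v)$.
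- C-FOR-ALL: $\mathbf C_\mu v.\forall\xi.Q(v,\xi)\vdash\forall\xi.\mathbf C_\mu v.Q(v,\xi)$.
- C-PURE: $\ulcorner\mu(X)=1\urcorner*\mathbf C_\mu v.K(v)\dashv\vdash\mathbf C_\mu v.(\ulcorner v\in X\urcorner*K(v))$.

**Structural WP rules.**

- WP-CONS: $\mathrm{wp}\,\mathbf t\,\{Q\}\vdash\mathrm{wp}\,\mathbf t\,\{Q'\}$, if $Q\vdash Q'$.
- WP-FRAME: $P*\mathrm{wp}\,\mathbf t\,\{Q\}\vdash\mathrm{wp}\,\mathbf t\,\{P*Q\}$.
- WP-NEST: $\mathrm{wp}\,\mathbf t_1\{\mathrm{wp}\,\mathbf t_2\{Q\}\}\dashv\vdash\mathrm{wp}\,(\mathbf t_1\cdot\mathbf t_2)\{Q\}$.
- WP-CONJ: $\mathrm{wp}\,\mathbf t_1\{Q_1\}\wedge\mathrm{wp}\,\mathbf t_2\{Q_2\}\vdash\mathrm{wp}\,(\mathbf t_1+\mathbf t_2)\{Q_1\wedge Q_2\}$, if $\mathrm{idx}(Q_1)\cap\operatorname{dom}\mathbf t_2\subseteq\operatorname{dom}\mathbf t_1$ and $\mathrm{idx}(Q_2)\cap\operatorname{dom}\mathbf t_1\subseteq\operatorname{dom}\mathbf t_2$.
- C-WP-SWAP: $(\mathbf C_\mu v.\mathrm{wp}\,\mathbf t\,\{Q(v)\})\wedge\mathrm{ownall}\vdash\mathrm{wp}\,\mathbf t\,\{\mathbf C_\mu v.Q(v)\}$.

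**Program WP rules.**

- WP-SKIP: $P\vdash\mathrm{wp}\,\mathtt{skip}\,\{P\}$.
- WP-SEQ: $\mathrm{wp}\,t\,\{\mathrm{wp}\,t'\{Q\}\}\vdash\mathrm{wp}\,(t;t')\{Q\}$.
- WP-ASSIGN: $(\mathbf p)\vdash\mathrm{wp}\,(x:=e)\{\lceil x=e\rceil@\mathbf p\}$, if $x\notin\mathrm{pvar}(e)$, $\mathbf p(i)(x)=1$, and $\mathbf p(i)$ is positive on $\mathrm{pvar}(e)$.
- WP-SAMP: $(x{:}\,1)\vdash\mathrm{wp}\,(x:\sim d(\vec v))\{x\sim d(\vec v)\}$.
- WP-IF-PRIM: $(\text{if }v\text{ then }\mathrm{wp}\,t_1\{Q(1)\}\text{ else }\mathrm{wp}\,t_2\{Q(0)\})\vdash\mathrm{wp}\,(\mathtt{if}\ v\ \mathtt{then}\ t_1\ \mathtt{else}\ t_2)\{Q(v)\}$. As in the proof in [1], the argument of $Q(v)$ is read as a truth value.
- WP-BIND: $\lceil e=v\rceil*\mathrm{wp}\,\mathcal E[v]\,\{Q\}\vdash\mathrm{wp}\,\mathcal E[e]\,\{Q\}$.
- WP-LOOP-UNF: $\mathrm{wp}\,(\mathtt{repeat}\ n\ t)\{\mathrm{wp}\,t\,\{Q\}\}\vdash\mathrm{wp}\,(\mathtt{repeat}\ (n{+}1)\ t)\{Q\}$, for $n\in\mathbb N$.
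- WP-LOOP: $P(0)\vdash\mathrm{wp}\,(\mathtt{repeat}\ n\ t)\{P(n)\}$, if $P(j)\vdash\mathrm{wp}\,t\,\{P(j+1)\}$ for all $j<n$.

## B Construction of the Models

### B.1 Probability Spaces

This subsection is needed only for Theorem 1(b).

In a σ-algebra on a countable set, the intersection of all events containing a point is itself an event, since one event per excluded point suffices. These *atoms* partition the set, and each event is a countable union of atoms. Every measure therefore extends to a distribution over stores, by placing the mass of each atom on one of its points. We may write resources as $(\mathcal F,m,p)$ with $m\in\mathbb D(\mathrm{Store})$, where only the restriction of $m$ to $\mathcal F$ matters.

The atoms of a join are intersections of atoms. So a product of spaces $(\mathcal F_j,m_j)$ exists exactly when some $m$ extends all of them and makes the $\mathcal F_j$ mutually independent. The product is then $(\bigvee_j\mathcal F_j,m)$. This description is symmetric in the factors and survives shrinking a factor, which gives the RA laws.

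**Lemma 6 (Reweighting).** *Let $m\in\mathbb D(\mathrm{Store})$ restrict on $\mathcal F$ to $\sum_{v\sim\mu}n_v$. Then $m=\sum_{v\sim\mu}m_v$ for distributions $m_v$ extending $n_v$. Moreover, any event that is independent of $\mathcal F$ under $m$ is independent of $\mathcal F$ under $m_v$, and has the same probability.*

*Proof.* Each $n_v$ vanishes on the $m$-null atoms of $\mathcal F$. Summing over the other atoms $B$, put

$$m_v(D)=\sum_B n_v(B)\,m(D\mid B).$$

This extends $n_v$ and averages to $m$. If $D$ is independent of $\mathcal F$ under $m$, then $m_v(D\cap B)=n_v(B)\,m(D)$ for every atom $B$. ∎

**Lemma 7.** *The RA of $\mathcal M$ is convex.*

*Proof.* For (R), write $b=(\mathcal H,m,p)$ and take $b_v=(\mathcal H,m_v,p)$. For (D), write the valid product as $(\mathcal F\vee\mathcal G,m,p)$, where $\mathcal G$ is the σ-algebra of $c$. Lemma 6 gives $c\cdot a_v=(\mathcal F\vee\mathcal G,m_v,p)$. ∎

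### B.2 Random Cells

**Lemma 8.** *Cells form an RA, equation (2) holds, and $r-h$ is a cell.*

*Proof.* A product of cells is a cell because $W$ is monotone. Both bracketings of $r_1\cdot r_2\cdot r_3$ have the guarantee

$$q\mapsto\bigcap_jk_j\Bigl(q+\sum_{l\ne j}p_l\Bigr).$$

The unit law holds because $k_r(q)=\emptyset$ unless $p_r+q\le1$. The product is monotone because guarantees are antitone. Validity is downward closed because $r\preceq u$ implies $|u|\subseteq|r|$.

Each $k_r(q)$ is a $q$-stable subset of $|r|$, and is empty unless $p_r+q\le1$. This gives the first half of (2), and shows that the unit is least. The second half holds because $\Box_q$ preserves intersections.

The guarantee of $r-h$ is antitone, and is empty unless $p_r-h+q\le1$. Under that inequality, $h(x)>0$ forces $q(x)<1$. Hence $W(q)=W(\max(q-h,0))$, which gives stability. ∎

**Lemma 9.** *The RA of $\mathcal N$ is convex, and its mixtures are monotone.*

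*Proof.* The monoid laws lift from cells, and (D) is bilinearity. Products and mixtures of couplings are couplings, so both operations are monotone. Validity is downward closed, and the unit is least, as for cells.

Conditioning a coupling on its first coordinate shows that $a\preceq b$ exactly when $b=\sum_{r\sim a}\kappa(r)$, with each $\kappa(r)$ supported on cells above $r$. Such kernels compose, which gives transitivity. For (R), take $b_v=\sum_{r\sim a_v}\kappa(r)$. ∎

**Lemma 10 (Locality).** *If $T_t(a)$ is defined and $a\cdot c\preceq b$ with $b$ valid, then $T_t(b)$ is defined and $T_t(a)\cdot c\preceq T_t(b)$.*

*Proof.* We use induction on $t$. By (R), linearity and monotonicity of mixtures, it suffices to treat single cells $r\cdot u\preceq r'$. Here $|r'|\subseteq|r|$ and $p_r\le p_{r'}\le1$. So $r'$ passes every test of Definition 5 that $r$ passes, with the same constants.

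Consider $x:=e$, with store update $f$. Let $s\in k_{r'}(q)$, so that $s\in k_r(q+p_u)\cap k_u(q+p_r)$. Then $f(s)\in k_{r[x:=e]}(q+p_u)$ by the definition of a cover. Also $f(s)\in k_u(q+p_r)$, because $x\in W(q+p_r)$. Thus $r[x:=e]\cdot u$ covers $r'$, and so it lies below $r'[x:=e]$.

Sampling is a mixture of assignments, and $\mathtt{skip}$ is immediate. Conditionals, sequences and loops follow by applying the induction hypothesis once, twice and $\max(n,0)$ times respectively. ∎

Taking $c$ to be the unit shows that $\mathrm{wp}\,\mathbf t\,\{Q\}$ is upward closed.

## C Soundness

### C.1 Rules Common to Both Models

**Lemma 11.** *In both models, AND-TO-STAR is sound, and so is every conditioning rule other than C-UNIT-R and SURE-STR-CONVEX.*

*Proof.* We use (1) throughout.

- For C-TRUE, take $a_v=a$. C-FALSE holds because a support is nonempty. C-UNIT-L is the case of a single summand.
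- C-CONS, C-FOR-ALL, C-SKOLEM and C-PURE keep the same $a_v$. For C-SKOLEM, choose a witness $f(v)$ for each $v$ in the support, and reuse one of them off the support. For C-PURE, $\mu(X)=1$ means $\operatorname{supp}\mu\subseteq X$.
- C-TRANSF reindexes the sum. C-ASSOC and C-UNASSOC regroup the double sum $\sum_{v,w}\mu(v)\kappa(v)(w)\,a_{v,w}$.
- C-FRAME is (D).
- For C-AND, use the first decomposition on $\mathrm{idx}(K_1)$ and the second on the other indices.
- For AND-TO-STAR, factor $a$ into its components on $\mathrm{idx}(P)$ and its other components, padding each factor with units. ∎

We will prove C-UNIT-R in the slightly more general form

$$\mathbf C_\mu v.\lceil E=g(v)\rceil\ \dashv\vdash\ E\sim\mu\circ g^{-1}.\tag{3}$$

### C.2 Soundness in the Model of Random Cells

**Lemma 12.** *The remaining ownership and conditioning rules are sound in $\mathcal N$.*

*Proof.* Monotonicity of products and mixtures gives

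$$\mathrm{Own}(b)*\mathrm{Own}(b')=\mathrm{Own}(b\cdot b'),\qquad\mathbf C_\mu v.\mathrm{Own}(b_v)=\mathrm{Own}\Bigl(\sum_{v\sim\mu}b_v\Bigr).$$

Since $\lceil E\rceil=\mathrm{Own}(\epsilon_E)$, the second identity gives (3). The first, with $\epsilon_S\cdot\epsilon_{S'}=\epsilon_{S\cap S'}$, gives SURE-MERGE. By bilinearity it also gives PROD-SPLIT, as an equivalence. DIST-INJ holds because a function that is constant on a nonempty set $|r|$ has only one value there.

For SURE-STR-CONVEX, let $a=\sum_{v\sim\mu}a_v$ with $\epsilon_E\cdot b_v\preceq a_v$ and $b_v\in K(v)$. Then $\epsilon_E\cdot\sum_{v\sim\mu}b_v\preceq a$.

For SURE-AND-STAR, let $a\in\lceil E\rceil\wedge P$ and $X=\mathrm{pvar}(E)$. Halving the permission on each variable of $X$ preserves $P$. It replaces each cell $r=(p,k)$ of $a(i)$ by $r-h$, where $h$ is $p/2$ on $X$ and zero elsewhere. It remains to show $(r-h)\cdot\langle E,0\rangle\preceq r$. This amounts to

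$$k(q)\subseteq k(\max(q-h,0))\cap\Box_{q+p-h}E\qquad\text{whenever }p+q\le1 .$$

The first inclusion is antitonicity. For the second, a variable $x\in X\cap W(q+p-h)$ must have $h(x)=0$. Then $p(x)=0$, so $x\in W(q)$. As $E$ depends only on $X$ and $|r|\subseteq E$, we get $k(q)\subseteq\Box_qE\subseteq\Box_{q+p-h}E$. ∎

**Lemma 13.** *All WP rules are sound in $\mathcal N$, and C-WP-SWAP does not need* ownall.

*Proof.*

- WP-CONS is immediate, WP-FRAME is Lemma 10, and C-WP-SWAP is the linearity of $T_{\mathbf t}$.
- WP-NEST is the equation $T_{\mathbf t_1\cdot\mathbf t_2}=T_{\mathbf t_2}\circ T_{\mathbf t_1}$ between partial maps.
- For WP-CONJ, $T_{\mathbf t_1+\mathbf t_2}(a)$ is defined. It differs from $T_{\mathbf t_1}(a)$ only on $\operatorname{dom}\mathbf t_2\setminus\operatorname{dom}\mathbf t_1$, which misses $\mathrm{idx}(Q_1)$. The argument for $Q_2$ is symmetric.
- WP-SKIP, WP-SEQ, WP-IF-PRIM and WP-LOOP-UNF restate Definition 5. WP-LOOP follows by induction on $n$.
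- For WP-BIND, $e=v$ holds on $|r|$ for every cell $r$ at index $i$. Definition 5 inspects the expression containing the hole only on subsets of $|r|$.
- For WP-ASSIGN, let $r$ be a cell at index $i$. If $k_r(q)\ne\emptyset$, then $\mathbf p(i)+q\le1$, so $W(q)$ avoids $x$ and $\mathrm{pvar}(e)$. The set $\{x=e\}$ is then $q$-stable, and it contains every updated store. So $\langle\{x=e\},\mathbf p(i)\rangle$ covers $r$ and lies below $r[x:=e]$. The other indices are unchanged.
- For WP-SAMP, the same argument gives $|r[x:=w]|\subseteq\{x=w\}$, and $w$ is drawn from $d(\vec v)$. ∎

**Lemma 14 (Adequacy).** *In $\mathcal N$, for every tuple $m$ of distributions over stores:*

1. *$\hat m\in E\langle i\rangle\sim\mu$ exactly when $E$ has law $\mu$ under $m(i)$;*
2. *$\hat m\in\mathbf C_\mu v.K(v)$ exactly when $m=\sum_{v\sim\mu}m_v$ for some $m_v$ with $\hat m_v\in K(v)$;*
3. *$\hat m\in\mathrm{wp}\,\mathbf t\,\{Q\}$ exactly when $\widehat{[\![\mathbf t]\!]m}\in Q$.*

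*Proof.* The cell $\langle\{s\},1\rangle$ guarantees $\{s\}$ at $q=0$ and $\emptyset$ at every other $q$. This gives item 1. Item 2 is (1), since the summands of $\hat m$ are supported on cells of this form.

Such a cell passes every test in Definition 5, and its greatest cover for $x:=e$ is $\langle\{s[x\mapsto e(s)]\},1\rangle$. Induction on $t$ gives $T_t(\hat m)=\widehat{[\![t]\!]m}$, and hence item 3. ∎

By item 1 and the equivalence PROD-SPLIT, $E_1\sim\mu_1*E_2\sim\mu_2$ holds of $\hat m$ exactly when the two expressions are independent with these laws. Lemmas 11–14 prove Theorem 1(a).

### C.3 Soundness in the Original Model

**Lemma 15.** *DIST-INJ, SURE-MERGE, PROD-SPLIT and (3) are sound in $\mathcal M$.*

*Proof.* Write $a(i)=(\mathcal F,m,p)$. Then $E\sim\mu$ holds exactly when it has a *witness*: an event $A$ of mass one such that each $A\cap\{E=v\}$ is an event of mass $\mu(v)$. Indeed, given the approximating events, let $A$ be the union of the lower ones over $\operatorname{supp}\mu$. Conversely, $\{E=v\}$ lies between $A\cap\{E=v\}$ and its union with the complement of $A$. In particular, $\lceil E\rceil$ says that $E$ contains an event of mass one.

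DIST-INJ holds because $\mu$ is the law of $E$ under $m$.

For PROD-SPLIT, take a witness $A$ for the pair. Let $\mathcal F_j\subseteq\mathcal F$ be generated by the sets $A\cap\{E_j=v\}$. The atoms of $\mathcal F_1$ are independent of those of $\mathcal F_2$. Therefore $(\mathcal F_1,m,p/2)\cdot(\mathcal F_2,m,p/2)\preceq a(i)$, and $A$ is a witness in each factor. Use units at the other indices.

The backward half of SURE-MERGE is the special case of point masses. For the forward half, intersect two events of mass one.

For (3) from right to left, let $a_v$ be $a$ conditioned at index $i$ on $A\cap\{E=g(v)\}$. From left to right, each summand $a_v$ has an event $A_v\subseteq\{E=g(v)\}$ of mass one. All these events lie in $\mathcal F$, and their union is a witness. ∎

**Lemma 16.** *The WP rules other than WP-CONJ and the right-to-left half of WP-NEST are sound in $\mathcal M$.*

*Proof.* WP-CONS and WP-SKIP are immediate. For WP-FRAME, add the resource for $P$ to the frame. Applying the definition twice with the same frame gives WP-SEQ, WP-LOOP-UNF and the forward half of WP-NEST. Induction then gives WP-LOOP. In WP-IF-PRIM and WP-BIND, the two programs have the same output on every $m$ with $a\preceq\hat m$.

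In WP-ASSIGN and WP-SAMP the frame has no permission on $x$. Its events therefore do not depend on $x$, and they keep their probabilities. After the assignment $\{x=e\}$ has probability one, so we take the σ-algebra it generates, with permissions $\mathbf p$. After sampling, $x$ is independent of the other variables, so we take $\sigma(x)$ with permission $[x{:}\,1]$. In both cases we use trivial spaces at the other indices.

For C-WP-SWAP, let $a=\sum_{v\sim\mu}a_v$ satisfy ownall, with $a_v\in\mathrm{wp}\,\mathbf t\,\{Q(v)\}$, and let $a\cdot c\preceq\hat m$. At each index, intersecting the witnesses for all variables gives an event $A$ of mass one, all of whose subsets are events of $a$. This has two consequences:

- The permission $p_a$ is positive on every variable, since a singleton depends on every variable.
- Every event $D$ of $c$ has probability 0 or 1, since it is independent of $D\cap A$.

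By (D) and (R), $m=\sum_{v\sim\mu}m_v$ with $a_v\cdot c\preceq\hat m_v$. So $[\![\mathbf t]\!]m_v$ extends $c$, and by upward closure $Q(v)$ holds of $(2^{\mathrm{Store}},[\![\mathbf t]\!]m_v,1-p_c)$. This is a legitimate resource because $1-p_c\ge p_a>0$.

The mixture of these resources is $b=(2^{\mathrm{Store}},[\![\mathbf t]\!]m,1-p_c)$, and it satisfies $\mathbf C_\mu v.Q(v)$. The distribution $[\![\mathbf t]\!]m$ extends $c$, and events of probability 0 or 1 are independent of everything. Hence $b\cdot c\preceq\widehat{[\![\mathbf t]\!]m}$. ∎

Lemmas 11, 15 and 16 prove Theorem 1(b).

### C.4 Relational Lifting

**Corollary 17.** *Let $X_i$ be the tuple of variables of $X$ at index $i$, and let $\mu_i$ be the corresponding marginal of $\mu\in\mathbb D(\mathbb Z^X)$. In both models,*

$$\lfloor R\rfloor\ \dashv\vdash\ \exists\mu.\ \ulcorner\mu(R)=1\urcorner\wedge\bigwedge_{i\in I}X_i\langle i\rangle\sim\mu_i .$$

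*That is, $\lfloor R\rfloor$ asserts that the owned laws have a coupling concentrated on $R$.*

*Proof.* At one index, $\lceil E_1\rceil\wedge\lceil E_2\rceil$ is equivalent to $\lceil E_1\wedge E_2\rceil$, by (2) in $\mathcal N$ and by intersecting witnesses in $\mathcal M$. So the body of the modality is $\bigwedge_i\lceil X_i\langle i\rangle=v|_{X_i}\rceil$. By C-AND and C-CONS, the modality commutes with this conjunction. Now apply (3) at each index. ∎
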